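\documentclass{article}
\usepackage[a4paper,total={14cm,21.4cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wtOm}{\widetilde{\Omega}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\isomarrow}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Exp}{Exp}
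\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof of the $p$-adic Corlette--Simpson correspondence for abeloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heuer, Mann and Werner showed that continuous representations of the Tate module of an abeloid variety are equivalent to pro-finite-\'etale Higgs bundles. We give a short proof in which both functors are explicit and all ranks are treated at once. The main step is to show that a representation defines an analytic vector bundle exactly when the Hodge--Tate map kills its logarithm. We deduce this from the ordinary Hodge--Tate sequence, using multiplication by $N$ for one implication and a system of linear equations for the other.
\end{abstract}
\centerline{\small\textbf{2020 MSC:} 14K15, 14G45, 14G22}
\tableofcontents

\section{Introduction}

Fix a complete algebraically closed extension $K$ of $\Q_p$ and an abeloid variety $A$ over $K$, that is, a connected smooth proper commutative rigid group. This article gives a short proof of the following theorem of Heuer, Mann and Werner (see Theorem~\ref{t:main} for the explicit form).

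\begin{Theorem}[{\cite[Theorems 1.1 and 6.1]{HMW}}]\label{t:intro}
An exponential $\Exp$ for $K$ and a splitting $s$ of the Hodge--Tate sequence of $A$ determine an exact tensor equivalence
\[
\left\{\begin{array}{c}\text{continuous representations of $\pi_1(A,0)$}\\ \text{on finite-dimensional $K$-vector spaces}\end{array}\right\}
\isomarrow
\left\{\begin{array}{c}\text{pro-finite-\'etale}\\ \text{Higgs bundles on $A$}\end{array}\right\},
\]
which is natural in the pair $(A,s)$.
\end{Theorem}

We write $\Gamma=\pi_1(A,0)$, $\wtOm^1=\Omega^1(-1)$ and $\omega=H^0(A,\wtOm^1)$. A \emph{Higgs bundle} is an analytic vector bundle $E$ with an $\O_A$-linear map $\theta\colon E\to E\otimes_{\O_A}\wtOm^1$ such that $\theta\wedge\theta=0$. It is \emph{pro-finite-\'etale} if some pro-finite-\'etale cover of $A$ trivialises $E$. An \emph{exponential} is a continuous homomorphism $\Exp\colon K\to 1+\mathfrak m_K$ with $\log\circ\Exp=\id$. Finally, $s$ is a $K$-linear section of the map $\HT$ in the Hodge--Tate sequence
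\begin{equation}\label{eq:HT}
0\to H^1_{\an}(A,\O)\to \Hom_{\cts}(\Gamma,K)\xrightarrow{\HT}\omega\to 0.
\end{equation}

The theorem is a $p$-adic counterpart of the complex correspondence of Corlette and Simpson \cite{Sim}. Work of Faltings \cite{Fal} and Heuer \cite{Heu25} embeds the representations of the fundamental group of any connected smooth proper rigid space into its Higgs bundles. Describing the image is difficult already for curves; see \cite{XZ} for recent progress. Abeloids are one of the few classes of spaces for which a simple answer is known in every rank.

\paragraph{An Analyticity Criterion.}
Descent from the universal cover $\wt A\to A$ turns a continuous representation $\rho\colon\Gamma\to\GL(W)$ into a vector bundle $V_\rho$ for the $v$-topology. The real content of Theorem~\ref{t:intro} lies in deciding when $V_\rho$ comes from the analytic topology. Since $\Gamma$ is abelian, $\rho$ has a logarithm $\log\rho\in\Hom_{\cts}(\Gamma,\End(W))$, and we can apply $\HT$ to its matrix entries. The answer is then as follows (see Theorem~\ref{t:criterion}).

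\begin{Theorem}\label{t:intro-criterion}
The $v$-vector bundle $V_\rho$ is analytic if and only if $\HT(\log\rho)=0$.
\end{Theorem}

Granting this, the correspondence sends $\rho$ to $(V_\sigma,\theta)$, where
\begin{equation}\label{eq:formula}
\theta=\HT(\log\rho),\qquad \sigma=\rho\cdot\Exp(-s(\theta)),
\end{equation}
and its inverse is given by $\rho=\sigma\cdot\Exp(s(\theta))$.

\paragraph{Proof Strategy.}
We regard $\rho$ as a character with values in the commutative algebra $B\subseteq\End(W)$ generated by its image. Theorem~\ref{t:intro-criterion} compares two equations for matrices of functions on $\wt A$:
\[
\gamma^*f=f-(\log\rho)(\gamma)\qquad\text{and}\qquad\gamma^*F=\rho(\gamma)^{-1}F\qquad(\gamma\in\Gamma).
\]
Locally on $A$, the first has a solution exactly when $\HT(\log\rho)=0$, and the second has an invertible solution exactly when $V_\rho$ is analytic. One would like to put $F=\exp f$. There is one obstacle in each direction.
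\begin{enumerate}
\item The series $\exp f$ may diverge. But $\exp(Nf)$ converges for suitable $N$, and it trivialises the pullback of $V_\rho$ along the finite \'etale cover $[N]\colon A\to A$. This is enough.
\item The matrix $F$ need not commute with $\rho$, so we cannot take logarithms in the second equation. We choose a linear retraction $r\colon\End(W)\to B$ and solve the linear equation $r(cF)=1$ for a $B$-valued function $c$ near the origin. Then $c^{-1}$ can replace $F$.
\end{enumerate}

\paragraph{Comparison with the Original Proof.}
In \cite{HMW}, both categories are first decomposed into line bundles and unipotent objects by computing extension groups. Line bundles are handled by the rank one correspondence of \cite{Heu22}, which rests on a multiplicative Hodge--Tate sequence. Unipotent objects are handled by constructing universal vector extensions in two topologies, via the Breen--Deligne resolution, and proving an analog of a theorem of Brion. Further descent results are needed to recognise analytic subobjects and quotients.

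None of these steps occurs here, and the rank one case is proved along with the others. From $p$-adic Hodge theory we quote only Propositions~\ref{p:HT} and~\ref{p:cover}. Both concern the cohomology of the structure sheaf alone. They are the facts from which \eqref{eq:HT} is built, and they are also inputs to \cite{HMW}.

\paragraph{Related Work.}
The shape of \eqref{eq:formula} is known. In rank one it is due to Heuer \cite{Heu22}. It was extended to commutative locally $p$-divisible rigid groups $G$ by Heuer--Werner--Zhang \cite[\S7]{HWZ}, and to higher cohomological degrees by Gerth \cite{Ger}. The case $G=B^\times$ of \cite{HWZ} is the closest antecedent of our approach, and \S\ref{s:characters} is an elementary instance of their constructions. It concerns $B^\times$-torsors rather than vector bundles; for linear algebraic groups on abeloids, \cite{HWZ} takes Theorem~\ref{t:intro} as an input.

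Twisting over a commutative algebra of endomorphisms, and extending $\Exp$ beyond scalars, are ideas from \cite{Fal} and \cite{Heu25}. Passing to a finite \'etale cover to achieve convergence also goes back to \cite{Fal}, and pullback along $[N]$ is basic to the work of Deninger--Werner \cite{DW} on abelian varieties.

We do not claim the statement of Theorem~\ref{t:intro-criterion} as new either. For characters it follows from \cite{Heu22}, and for unipotent representations it is in \cite[\S4]{HMW}. It can also be viewed as a case of the geometric Sen theory of Pan \cite{Pan} and Rodr\'iguez Camargo \cite[Theorems 1.0.3 and 1.0.4]{RC}, which is established by decompletion along toric towers. Our contribution is the direct proof in \S\ref{s:criterion} and the resulting short route to Theorem~\ref{t:intro}. It uses no Sen theory, no local Simpson correspondence and no Picard functors.

\section{Preliminaries on the universal cover}\label{s:prelim}

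This section collects standard material. We view rigid spaces as adic spaces, and smooth ones also as diamonds \cite{Sch17}. Tensor products with a vector space are taken over $K$. We write $\Rep_K(\Gamma)$ for the category on the left of Theorem~\ref{t:intro}.

\subsection{The Hodge--Tate map}

\begin{Proposition}[{\cite[Proposition 3.23]{Sch13b}}]\label{p:HT}
For a smooth rigid space $X$ over $K$ we have $H^0_v(X,\O)=H^0_{\an}(X,\O)$, and there is an exact sequence, functorial in $X$,
\[
0\to H^1_{\an}(X,\O)\to H^1_v(X,\O)\xrightarrow{\HT}H^0(X,\wtOm^1).
\]
In particular, $\HT$ is injective when $X$ is affinoid.
\end{Proposition}

This is the low degree part of the Leray sequence for $X_v\to X_{\et}$. The reference uses the pro-\'etale site, which gives the same cohomology of $\O$ by \cite[Proposition 8.8]{Sch17}. For proper $X$ the map $\HT$ is surjective \cite[Theorem 13.3]{BMS}; this matters to us only in that it guarantees the existence of $s$.

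A \emph{$v$-vector bundle} is a finite locally free $\O$-module on $X_v$. By the statement about $H^0$, vector bundles on $X_{\an}$ embed fully faithfully into $v$-vector bundles. The essential image consists of those that are free on an open cover of $X$. We call them \emph{analytic} and identify them with the corresponding bundles on $X_{\an}$.

\begin{Lemma}\label{l:finite-etale}
A $v$-vector bundle $V$ on $X$ is analytic if its pullback to a finite \'etale cover $X'\to X$ is analytic.
\end{Lemma}
\begin{proof}
By full faithfulness on $X'\times_XX'$, the descent datum on $V|_{X'}$ is a descent datum of analytic vector bundles. It is effective by \'etale descent \cite[Proposition 8.2.3]{FvdP}. The resulting analytic bundle is isomorphic to $V$, as both are $v$-sheaves with the same descent datum.
\end{proof}

\subsection{Representations and $v$-vector bundles}

As for abelian varieties, the maps $[N]\colon A\to A$ are finite \'etale and cofinal among pointed connected finite \'etale covers (see \cite[Appendix A]{BCHH}). Thus $\Gamma=\varprojlim_NA[N](K)$ is abelian, and the diamond
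\[
\wt A=\varprojlim_{[N]}A
\]
is a pro-\'etale $\Gamma$-torsor over $A$ with a base point $\wt 0\in\wt A(K)$. It maps to every pro-finite-\'etale cover of $A$, so a bundle is pro-finite-\'etale if and only if it is free on $\wt A$.

For $Y\to A$ we put $\wt Y=Y\times_A\wt A$. If $U\subseteq A$ is an affinoid open, then $\wt U$ is quasi-compact. By descent of open immersions, every $\Gamma$-stable open of $\wt A$ is of the form $\wt U$ for an open $U\subseteq A$. We need one consequence of Scholze's Primitive Comparison Theorem \cite[Theorem 5.1]{Sch13a}.

\begin{Proposition}[{\cite[Proposition 4.9]{Heu22}}]\label{p:cover}
We have $\O(\wt A)=K$ and $H^1_v(\wt A,\O)=0$.
\end{Proposition}

For $(W,\rho)\in\Rep_K(\Gamma)$, let $V_\rho$ be the $v$-vector bundle obtained by descending $W\otimes\O_{\wt A}$:
\[
V_\rho(Y)=\{x\in W\otimes\O(\wt Y)\mid\gamma^*x=\rho(\gamma)^{-1}x\text{ for all }\gamma\in\Gamma\}.
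\]

\begin{Lemma}[{cf.\ \cite[Theorem 5.2]{Heu22}}]\label{l:descent}
The functor $\rho\mapsto V_\rho$ is a tensor equivalence from $\Rep_K(\Gamma)$ to pro-finite-\'etale $v$-vector bundles. For a homomorphism of abeloids $u\colon A'\to A$ we have $u^*V_\rho=V_{\rho\circ u_*}$. In particular,
\[
[N]^*V_\rho=V_{\rho^N},\qquad\text{where }\rho^N(\gamma):=\rho(\gamma)^N.
\]
\end{Lemma}
\begin{proof}
Pro-finite-\'etale $v$-vector bundles are the same as finite free $\O$-modules on $\wt A$ with a descent datum. Since $\O(\wt A)=K$, the functor $W\mapsto W\otimes\O$ identifies finite-dimensional vector spaces with finite free $\O$-modules on $\wt A$. Moreover, $\O(\Gamma^i\times\wt A)$ is the ring of continuous maps $\Gamma^i\to\O(\wt A)=K$, so a descent datum on $W\otimes\O$ is a continuous action of $\Gamma$ on $W$. These identifications respect tensor products. The formula for $u^*V_\rho$ holds because $u$ lifts to a pointed map of universal covers which is equivariant along $u_*\colon\pi_1(A',0)\to\Gamma$.
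\end{proof}

\begin{Definition}
A \emph{frame} of $\rho$ over an open $U\subseteq A$ is an invertible element $F\in\End(W)\otimes\O(\wt U)$ with $\gamma^*F=\rho(\gamma)^{-1}F$ for all $\gamma\in\Gamma$.
\end{Definition}

By descent, frames are the isomorphisms $W\otimes\O_U\to V_\rho|_U$. Hence $V_\rho$ is analytic if and only if $\rho$ has frames over the members of an open cover of $A$.

\subsection{Additive characters}

\begin{Definition}
Let $M$ be a finite-dimensional $K$-vector space and $\ell\in\Hom_{\cts}(\Gamma,M)$. A \emph{primitive} of $\ell$ over $Y\to A$ is an element $f\in M\otimes\O(\wt Y)$ with $\gamma^*f=f-\ell(\gamma)$ for all $\gamma\in\Gamma$.
\end{Definition}

The primitives of $\ell$ form an $M\otimes\O$-torsor on $A_v$. By Proposition~\ref{p:cover}, every $\O$-torsor on $A_v$ is trivial on $\wt A$, and descent as above shows that this construction gives an isomorphism $\Hom_{\cts}(\Gamma,K)=H^1_v(A,\O)$. This is the identification used in \eqref{eq:HT}. Tensoring $\HT$ and $s$ with $M$, we get linear maps
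\[
\HT\colon\Hom_{\cts}(\Gamma,M)\to M\otimes\omega,\qquad s\colon M\otimes\omega\to\Hom_{\cts}(\Gamma,M),
\]
which are natural in $M$ and satisfy $\HT\circ s=\id$.

\begin{Lemma}\label{l:primitive}
If $\HT(\ell)=0$, then $\ell$ has a primitive over every affinoid open of $A$. If $\ell$ has a primitive over some non-empty open of $A$, then $\HT(\ell)=0$.
\end{Lemma}
\begin{proof}
We may assume $M=K$. A primitive over $U$ exists if and only if the class of $\ell$ vanishes in $H^1_v(U,\O)$. By Proposition~\ref{p:HT}, this implies $\HT(\ell)|_U=0$, and is equivalent to it for affinoid $U$. As $A$ is a connected proper group, we have $\wtOm^1=\omega\otimes\O_A$. So an element of $\omega$ that vanishes on a non-empty open is zero.
\end{proof}

\section{Characters with values in a finite algebra}\label{s:characters}

In this section $B$ is a finite-dimensional commutative $K$-algebra. We construct a natural product decomposition of the group $\Hom_{\cts}(\Gamma,B^\times)$.

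Embed $B$ in a matrix algebra over $K$, and let $D\subseteq B\otimes\G_a$ be the open subgroup on which all matrix entries have absolute value at most $|p^2|$. Since $B$ is commutative, the usual power series define mutually inverse isomorphisms of rigid groups
\[
\exp\colon D\isomarrow 1+D,\qquad\log\colon 1+D\isomarrow D.
\]
Let $\rho\colon\Gamma\to B^\times$ be a continuous homomorphism. The preimage of $1+D(K)$ is an open subgroup of $\Gamma$, so $\rho^N$ takes values in $1+D(K)$ whenever $N\geq 1$ is divisible by its index.

\begin{Definition}
For any such $N$, we set $\log\rho:=\frac1N\log\circ\rho^N\in\Hom_{\cts}(\Gamma,B)$.
\end{Definition}

This does not change when $N$ is replaced by a multiple, so it is independent of $N$ and of the embedding. Taking $N$ sufficiently divisible also shows that $\log(\rho\rho')=\log\rho+\log\rho'$, and that $\log$ commutes with $K$-algebra homomorphisms $B\to B'$.

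\begin{Definition}
Write $B=\prod_iB_i$ with $B_i$ local. As $K$ is algebraically closed, $B_i=K\oplus\mathfrak n_i$ with $\mathfrak n_i$ a nilpotent ideal. We define $\Exp_B\colon B\to B^\times$ on each factor by
\[
\Exp_B(\lambda+x)=\Exp(\lambda)\sum_{k\geq0}\frac{x^k}{k!}\qquad(\lambda\in K,\ x\in\mathfrak n_i).
\]
\end{Definition}

The sum is a polynomial in $x$, so $\Exp_B$ is a continuous homomorphism. It is natural in $B$, because an algebra homomorphism from $B$ to a local algebra factors through one $B_i$ and preserves scalars and nilpotent elements. For small $\lambda$, continuity gives $\Exp(\lambda)\in1+p^2\O_K$, whence $\Exp(\lambda)=\exp(\log\Exp(\lambda))=\exp(\lambda)$. Therefore $\Exp_B=\exp$ near $0\in B$.

\begin{Proposition}\label{p:splitting}
For $\rho\in\Hom_{\cts}(\Gamma,B^\times)$ and $\theta\in B\otimes\omega$, put
\[
h(\rho)=\HT(\log\rho)\in B\otimes\omega,\qquad e(\theta)=\Exp_B\circ\, s(\theta)\in\Hom_{\cts}(\Gamma,B^\times).
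\]
Then $h$ and $e$ are group homomorphisms, natural in $B$, and
\[
\Phi_B\colon\Hom_{\cts}(\Gamma,B^\times)\to\ker(h)\times(B\otimes\omega),\qquad\rho\mapsto\big(\rho\cdot e(h(\rho))^{-1},\,h(\rho)\big)
\]
is a natural group isomorphism with inverse $(\sigma,\theta)\mapsto\sigma\cdot e(\theta)$.
\end{Proposition}
\begin{proof}
The maps $\log$, $\HT$, $s$ and $\Exp_B$ are natural homomorphisms, so we only need to check $h\circ e=\id$. Any $\ell\in\Hom_{\cts}(\Gamma,B)$ has bounded image. For sufficiently divisible $N$ we therefore have $(\Exp_B\circ\,\ell)^N=\exp(N\ell)$, and so $\log(\Exp_B\circ\,\ell)=\ell$. Taking $\ell=s(\theta)$ gives $h(e(\theta))=\HT(s(\theta))=\theta$.
\end{proof}

Since $\Gamma$ is abelian, every $(W,\rho)\in\Rep_K(\Gamma)$ takes values in a commutative subalgebra $B\subseteq\End(W)$. By naturality, $h(\rho)\in\End(W)\otimes\omega$ does not depend on the choice of $B$.

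\section{The analyticity criterion}\label{s:criterion}

We now prove Theorem~\ref{t:intro-criterion}. The choices of $\Exp$ and $s$ play no role in this section.

\begin{Theorem}\label{t:criterion}
Let $(W,\rho)\in\Rep_K(\Gamma)$. Then $V_\rho$ is analytic if and only if $h(\rho)=0$.
\end{Theorem}

Let $B\subseteq\End(W)$ be the algebra generated by $\rho(\Gamma)$, and let $D$ be as in \S\ref{s:characters}. The following lemma replaces a frame by a function that commutes with $\rho$.

\begin{Lemma}\label{l:commuting}
If $V_\rho$ is analytic, then there are an open neighbourhood $U\subseteq A$ of $0$ and an element $c\in B\otimes\O(\wt U)$ such that $c(\wt0)=1$ and $\gamma^*c=c\,\rho(\gamma)$ for all $\gamma\in\Gamma$.
\end{Lemma}
\begin{proof}
Let $F$ be a frame over an open neighbourhood $U$ of $0$. After multiplying on the right by the constant matrix $F(\wt0)^{-1}$, we have $F(\wt0)=1$. Choose a $K$-linear map $r\colon\End(W)\to B$ with $r|_B=\id$, and extend it $\O(\wt U)$-linearly. Consider the endomorphism
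\[
L\colon B\otimes\O(\wt U)\to B\otimes\O(\wt U),\qquad L(b)=r(bF)
\]
of a finite free $\O(\wt U)$-module. Its value at $\wt0$ is $\id_B$. As $F$ is a frame, we have
\begin{equation}\label{eq:L}
\gamma^*(L(b))=L\big(\gamma^*b\cdot\rho(\gamma)^{-1}\big).
\end{equation}
Letting $b$ run through a $K$-basis of $B$, we see that $\gamma^*$ multiplies the matrix of $L$ by a constant invertible matrix. The locus $\det L\neq0$ is thus a $\Gamma$-stable open neighbourhood of $\wt0$. After shrinking $U$, we may therefore assume that $L$ is invertible.

Put $c=L^{-1}(1)$, so that $c(\wt0)=1$. By \eqref{eq:L}, the element $\gamma^*c\cdot\rho(\gamma)^{-1}$ is also mapped to $1$ by $L$. Hence it equals $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Put $\ell=\log\rho\in\Hom_{\cts}(\Gamma,B)$ and choose $N\geq1$ with $\rho^N(\Gamma)\subseteq1+D(K)$. Then $N\ell$ takes values in $D(K)$ and $\rho^N=\exp(N\ell)$. The same holds for every multiple of $N$.

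Suppose that $\HT(\ell)=0$. Cover $A$ by finitely many affinoid opens $U_i$. By Lemma~\ref{l:primitive}, there are primitives $f_i\in B\otimes\O(\wt U_i)$ of $\ell$. They are bounded because the $\wt U_i$ are quasi-compact. After multiplying $N$ by a power of $p$, each $Nf_i$ therefore maps $\wt U_i$ into $D$. Then $F_i=\exp(Nf_i)$ is invertible, and
\[
\gamma^*F_i=\exp\big(Nf_i-N\ell(\gamma)\big)=\rho(\gamma)^{-N}F_i.
\]
So the $F_i$ are frames of $\rho^N$, and $V_{\rho^N}$ is analytic. This bundle is $[N]^*V_\rho$ by Lemma~\ref{l:descent}. Hence $V_\rho$ is analytic by Lemma~\ref{l:finite-etale}.

Suppose conversely that $V_\rho$ is analytic, and take $U$ and $c$ from Lemma~\ref{l:commuting}. As $B$ is commutative, we have $\gamma^*(c^N)=c^N\rho(\gamma)^N$. The preimage of the group $1+D$ under $c^N\colon\wt U\to B\otimes\G_a$ is therefore $\Gamma$-stable. It is open and contains $\wt0$, so after shrinking $U$ we may assume that it is all of $\wt U$. Then $f=-\frac1N\log(c^N)$ is defined, and
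\[
\gamma^*f=f-\tfrac1N\log\big(\rho(\gamma)^N\big)=f-\ell(\gamma).
\]
Thus $\ell$ has a primitive over a non-empty open, and $\HT(\ell)=0$ by Lemma~\ref{l:primitive}.
\end{proof}

\section{The correspondence}

What remains is linear algebra. We prove Theorem~\ref{t:intro} in the following form.

\begin{Theorem}\label{t:main}
Fix $\Exp$ and $s$, and let $h$ and $e$ be as in Proposition~\ref{p:splitting}. Then
\[
\rho\mapsto(V_\sigma,\theta),\qquad\theta=h(\rho),\quad\sigma=\rho\cdot e(\theta)^{-1},
\]
is a tensor equivalence from $\Rep_K(\Gamma)$ to pro-finite-\'etale Higgs bundles on $A$. It is exact, and so is its quasi-inverse. It commutes with pullback along homomorphisms of abeloids that are compatible with the chosen splittings.
\end{Theorem}

We first translate the Higgs side into matrices.

\begin{Definition}
A \emph{Higgs triple} $(W,\sigma,\theta)$ consists of $(W,\sigma)\in\Rep_K(\Gamma)$ with $h(\sigma)=0$ and $\theta\in\End(W)\otimes\omega$, such that $\sigma(\Gamma)\subseteq B$ and $\theta\in B\otimes\omega$ for some commutative subalgebra $B\subseteq\End(W)$. Morphisms are linear maps compatible with $\sigma$ and $\theta$. The tensor product of two triples is $(W\otimes W',\sigma\otimes\sigma',\theta\otimes1+1\otimes\theta')$.
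\end{Definition}

\begin{Proposition}\label{p:triples}
The functor $(W,\sigma,\theta)\mapsto(V_\sigma,\theta)$ is a tensor equivalence from Higgs triples to pro-finite-\'etale Higgs bundles. A short sequence of such bundles is exact if and only if the corresponding sequence of vector spaces is exact.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:descent} and Theorem~\ref{t:criterion}, the functor $\sigma\mapsto V_\sigma$ is a tensor equivalence from representations with $h(\sigma)=0$ to pro-finite-\'etale analytic vector bundles. Since $\wtOm^1=\omega\otimes\O_A$, we have
\[
\Hom(V_\sigma,V_\sigma\otimes_{\O_A}\wtOm^1)=\End(V_\sigma)\otimes\omega=\End_\Gamma(W)\otimes\omega,
\]
compatibly with morphisms and tensor products. Write an element of this space as $\theta=\sum_i\theta_i\otimes\omega_i$ in a basis of $\omega$. Then $\theta\wedge\theta=\sum_{i<j}[\theta_i,\theta_j]\otimes\omega_i\wedge\omega_j$. So a Higgs field on $V_\sigma$ is a tuple of matrices $\theta_i$ commuting with $\sigma(\Gamma)$ and with each other. This is the condition defining a Higgs triple.

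By Nakayama's lemma, a complex of vector bundles $0\to E'\to E\to E''\to0$ on $A$ is exact if and only if its fibre at every $x\in A(K)$ is exact. A lift of $x$ to $\wt A(K)$ identifies the fibre of $V_\sigma$ with $W$, functorially in $(W,\sigma)$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:triples}, the assertions on equivalence and exactness follow once we show that $(W,\rho)\mapsto(W,\sigma,\theta)$ is an isomorphism of tensor categories from $\Rep_K(\Gamma)$ to Higgs triples which is the identity on underlying vector spaces and linear maps.

\emph{Objects.} We have $(\sigma,\theta)=\Phi_B(\rho)$ for any commutative subalgebra $B\subseteq\End(W)$ containing $\rho(\Gamma)$. In the other direction, a Higgs triple defined over $B$ gives the representation $\Phi_B^{-1}(\sigma,\theta)=\sigma\cdot e(\theta)$. By Proposition~\ref{p:splitting}, these constructions are independent of $B$ and inverse to each other.

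\emph{Morphisms.} Let $(W,\rho)$ and $(W',\rho')$ take values in commutative subalgebras $B$ and $B'$, and let $\varphi\colon W\to W'$ be linear. Consider the subalgebra
\[
C=\{(b,b')\in B\times B'\mid\varphi b=b'\varphi\}.
\]
Then $\varphi$ is a morphism of representations if and only if $(\rho,\rho')$ takes values in $C$. It is a morphism of triples if and only if $(\sigma,\sigma')$ takes values in $C$ and $(\theta,\theta')\in C\otimes\omega$. These conditions are equivalent, by naturality of $h$ and $e$ for the projections $C\to B$ and $C\to B'$.

\emph{Tensor products.} In $B\otimes B'\subseteq\End(W\otimes W')$ we have $\rho\otimes\rho'=(\rho\otimes1)(1\otimes\rho')$. As $\Phi$ is a natural group homomorphism,
\[
\Phi_{B\otimes B'}(\rho\otimes\rho')=(\sigma\otimes\sigma',\ \theta\otimes1+1\otimes\theta'),\qquad\Phi_K(1)=(1,0).
\]
The associativity and symmetry constraints on both sides are those of vector spaces.

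\emph{Naturality.} Let $u\colon A'\to A$ be a homomorphism, and let $s'$ be a splitting for $A'$ with $s'\circ u^*=u^*\circ s$. Then $e(u^*\theta)=e(\theta)\circ u_*$, and functoriality of $\HT$ gives $h(\rho\circ u_*)=u^*h(\rho)$. So $\rho\circ u_*$ is sent to $(V_{\sigma\circ u_*},u^*\theta)$, which is $u^*(V_\sigma,\theta)$ by Lemma~\ref{l:descent}.
\end{proof}

\section{Concluding remarks}

We close by relating the proof to the structure theory in \cite{HMW}.

\begin{enumerate}
\item The decomposition of \cite[Theorem 1.3]{HMW} can be read off afterwards. Writing $B$ as a product of local algebras gives $\rho=\bigoplus_i\chi_i\otimes\rho_i$ with characters $\chi_i$ and unipotent representations $\rho_i$. On the $i$-th summand, $h(\rho)$ has scalar part $h(\chi_i)$ and nilpotent part $h(\rho_i)$. By Theorem~\ref{t:criterion}, the bundle $V_\rho$ is therefore analytic if and only if all $V_{\chi_i}$ and $V_{\rho_i}$ are.

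\item For characters, \eqref{eq:formula} is the construction of \cite{Heu22}. For unipotent $\rho$ it does not involve the choice of $\Exp$, and $(\log\sigma,\theta)$ is the pair of components of $\log\rho$ under the splitting of \eqref{eq:HT}, as in \cite[Proposition 6.2]{HMW}. The functor of \cite{HMW} is assembled from these two cases by sums and tensor products. Up to sign conventions, \eqref{eq:formula} is thus a closed formula for it.

\item The group structure of $A$ was used in three ways: $\Gamma$ is abelian, $\wtOm^1$ is free, and $[N]$ is a finite \'etale cover which induces multiplication by $N$ on $\Gamma$. The argument gives no information on representations with non-abelian image on other spaces.
\end{enumerate}

\begin{thebibliography}{BCHH25}

\bibitem[BCHH25]{BCHH}
R.~Bellovin, H.~Cai, S.~Howe and T.~He.
Characterizing perfectoid covers of abelian varieties.
arXiv:2501.03974, 2025.

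\bibitem[BMS18]{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze.
Integral $p$-adic Hodge theory.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 128:219--397, 2018.

\bibitem[DW05]{DW}
C.~Deninger and A.~Werner.
Line bundles and $p$-adic characters.
In \emph{Number fields and function fields---two parallel worlds}, Progr. Math. 239, pages 101--131. Birkh\"auser, 2005.

\bibitem[Fal05]{Fal}
G.~Faltings.
A $p$-adic Simpson correspondence.
\emph{Adv. Math.}, 198(2):847--862, 2005.

\bibitem[FvdP04]{FvdP}
J.~Fresnel and M.~van der Put.
\emph{Rigid analytic geometry and its applications}.
Progr. Math. 218. Birkh\"auser, 2004.

\bibitem[Ger24]{Ger}
L.~Gerth.
A Hodge--Tate decomposition with rigid analytic coefficients.
arXiv:2411.07366, 2024.

\bibitem[Heu22]{Heu22}
B.~Heuer.
Line bundles on rigid spaces in the $v$-topology.
\emph{Forum Math. Sigma}, 10, 2022. Numbering as in arXiv:2012.07918.

\bibitem[Heu25]{Heu25}
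B.~Heuer.
A $p$-adic Simpson correspondence for smooth proper rigid varieties.
\emph{Invent. Math.}, 240:261--312, 2025.

\bibitem[HMW23]{HMW}
B.~Heuer, L.~Mann and A.~Werner.
The $p$-adic Corlette--Simpson correspondence for abeloids.
\emph{Math. Ann.}, 385, 2023. arXiv:2107.09403.

\bibitem[HWZ25]{HWZ}
B.~Heuer, A.~Werner and M.~Zhang.
$p$-adic Simpson correspondences for principal bundles in abelian settings.
\emph{Canad. J. Math.}, published online 2025. arXiv:2308.13456.

\bibitem[Pan22]{Pan}
L.~Pan.
On locally analytic vectors of the completed cohomology of modular curves.
\emph{Forum Math. Pi}, 10, 2022.

\bibitem[RC22]{RC}
J.~E. Rodr\'iguez Camargo.
Geometric Sen theory over rigid analytic spaces.
arXiv:2205.02016, 2022.

\bibitem[Sch13a]{Sch13a}
P.~Scholze.
$p$-adic Hodge theory for rigid-analytic varieties.
\emph{Forum Math. Pi}, 1:e1, 2013.

\bibitem[Sch13b]{Sch13b}
P.~Scholze.
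Perfectoid spaces: a survey.
In \emph{Current developments in mathematics 2012}, pages 193--227. Int. Press, 2013.

\bibitem[Sch17]{Sch17}
P.~Scholze.
\'Etale cohomology of diamonds.
arXiv:1709.07343, 2017.

\bibitem[Sim92]{Sim}
C.~T. Simpson.
Higgs bundles and local systems.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 75:5--95, 1992.

\bibitem[XZ26]{XZ}
D.~Xu and X.~Zhu.
$p$-adic representations for rank-two nilpotent Higgs bundles.
arXiv:2611.39643, 2026.

\end{thebibliography}
\end{document}
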